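\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tA}{\widetilde{\A}}
\newcommand{\tD}{\widetilde{\D}}
\newcommand{\tM}{\widetilde{\M}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
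\newcommand{\bbR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NE}{\textup{(\textsf{NE})}}
\newcommand{\Irr}{\textup{(\textsf{Irr})}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Unique Pseudo-Expectations for $W^*$-Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitts and Zarikian determined which inclusions $\D\subseteq\M$ of von Neumann
algebras have a unique pseudo-expectation in two cases: when $\M=B(\H)$, and when
$\D$ is abelian and $\M_*$ is separable. We solve the problem for every $\D$ with
separable predual and every $\M$. Uniqueness holds exactly when
$\D'\cap\M=Z(\D)$, there is a faithful normal conditional expectation onto $\D$,
and the unit of the continuous core of $\D$ is a sum of projections on which the
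inclusion of cores has finite index. It is also equivalent to the faithfulness of
all pseudo-expectations. No conditional expectation is assumed; its existence is
the main point of the proof.

As an application, uniqueness implies that $\D$ norms $\M$, which answers a
question of Pitts and Zarikian. Examples show that the passage to cores is
necessary, and that without separability a unique pseudo-expectation need not be
a conditional expectation.
\end{abstract}
\maketitle

\section{Introduction}

This paper classifies the $W^*$-inclusions with a unique pseudo-expectation,
assuming only that the smaller algebra has separable predual. By a
\emph{$W^*$-inclusion} $(\M,\D)$ we mean a $W^*$-algebra $\M$ together with a
weak*-closed $*$-subalgebra $\D$ containing its unit. Write $I(\D)$ for Hamana's
injective envelope of $\D$ \cite{Ham}. A \emph{pseudo-expectation}, in the sense
of Pitts, is a unital completely positive (ucp) map $\Phi:\M\to I(\D)$ fixing
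$\D$ pointwise. Such maps always exist and are $\D$-bimodule maps. When $\D$ is
injective they are just the conditional expectations. Otherwise there is no
evident reason for any of them to take values in $\D$, even if there is only one.

\subsection{Earlier Work}

Put $\D^c=\D'\cap\M$. Pitts and Zarikian showed that uniqueness of the
pseudo-expectation forces $\D^c=Z(\D)$ \cite[Thm.~5.3]{PZ}. Their principal
results on $W^*$-inclusions are the following two classifications. The second
rests on work of Akemann--Sherman \cite{AS} and Popa--Vaes \cite{PV}.

\begin{theorem}[{Pitts--Zarikian \cite[Thms.~5.5 and 5.6(i)]{PZ}}]\label{PZthm}\hfill
\begin{enumerate}
\item $(B(\H),\D)$ has a unique pseudo-expectation exactly when $\D'$ is an atomic
abelian algebra.
\item For $\D$ abelian and $\M_*$ separable, uniqueness holds exactly when $\D$ is
a MASA containing a family of abelian projections of $\M$ with sum $1$.
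\end{enumerate}
\end{theorem}

For finite-dimensional $\D$, Zarikian recently proved that uniqueness is equivalent
to $\D^c=Z(\D)$ \cite{Za2}. Kwa\'sniewski and Meyer found a general sufficient
condition, aperiodicity \cite{KM}.

A neighboring property is that every pseudo-expectation be faithful. By
\cite[Thm.~3.5]{PZ}, this says that every nonzero ideal of every intermediate
$C^*$-algebra meets $\D$ nontrivially. For simple $\D$ it is R{\o}rdam's
\emph{$C^*$-irreducibility} \cite{Ro}. Question Q6 of \cite{PZ} asks whether it
implies uniqueness. This is so for $W^*$-inclusions with $\D$ injective
\cite[Prop.~7.5]{PZ}, but not for general $C^*$-inclusions \cite{Za1}. For
$II_1$ factors with separable predual, Popa \cite{Po}, following Pop \cite{Pop},
proved that the index is finite exactly when normal states of the subfactor have
only normal extensions. As a consequence, such an inclusion is $C^*$-irreducible
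exactly when it is irreducible of finite index \cite[Thm.~4.4]{Ro}.

\subsection{The Main Theorem}

We use two conditions on a $W^*$-inclusion $(\M,\D)$:
\begin{itemize}
\item[\Irr] $\D^c=Z(\D)$.
\item[\NE] Every state on $\M$ whose restriction to $\D$ is normal is itself normal.
\end{itemize}
The role of the abelian projections in Theorem \ref{PZthm} is taken over by a
local form of the Pimsner--Popa inequality \cite{PP}.

\begin{definition}
Let $F:\A\to\B$ be a conditional expectation. A projection $p\in\B$ has
\textbf{finite index} if there is a constant $C$ such that $x\le CF(x)$ for all
$x\in(p\A p)_+$.
\end{definition}

A faithful normal conditional expectation $E:\M\to\D$ induces an inclusion of
continuous cores $\tD\subseteq\tM$ and a trace-preserving conditional expectation
$\tE:\tM\to\tD$ (see Section \ref{cores}).

\begin{theorem}\label{main}
Let $(\M,\D)$ be a $W^*$-inclusion with $\D_*$ separable. The following are
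equivalent:
\begin{enumerate}
\item There is a unique pseudo-expectation.
\item Every pseudo-expectation is faithful.
\item \Irr\ and \NE\ hold.
\item \Irr\ holds, there is a faithful normal conditional expectation
$E:\M\to\D$, and $\tD$ contains projections $\{p_t\}$ of finite index for $\tE$
with $\sum_tp_t=1$.
\end{enumerate}
In that case the unique pseudo-expectation is $E$.
\end{theorem}

If $\D$ is abelian, if $\M$ is semifinite, or if $\D$ is a $III_1$ factor, then
condition (iv) can be read in $(\M,\D)$ itself (Corollary \ref{cases}). In this way
we recover Theorem \ref{PZthm}(ii), which is not used in the proof. In general the
cores cannot be avoided: there are inclusions of factors with a unique
pseudo-expectation and no corner of finite index (Example \ref{periodic}).
Nor can separability be dropped. It was known to be needed in Theorem
\ref{PZthm}(ii) \cite[Thm.~5.6(ii)]{PZ}, and Example \ref{free} shows that it is
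needed even for the existence of $E$. The equivalence of (i) and (ii) answers Q6
for all $W^*$-inclusions with $\D_*$ separable, and Theorem \ref{norming} answers
Q10 of \cite{PZ}.

Section 2 shows that (i) and (ii) each imply (iii), and collects some tools.
Section 3 constructs $E$ from (iii), and Section 4 completes the proof.

\section{Some General Theory}

We regard the standard Hilbert space $L^2(\M)$ as a bimodule, with
$\eta x=Jx^*J\eta$. The vector in the positive cone representing
$\psi\in\M_*^+$ is $\psi^{1/2}$, and $\psi_\eta(x)=\ip{x\eta}{\eta}$. Support
projections are denoted by $s(\cdot)$. A \emph{corner} of $(\M,\D)$ is an
inclusion $(p\M p,p\D p)$, where $p\in\D$ is a nonzero projection. Both \Irr\ and
\NE\ pass to corners. Standard facts are taken from \cite{Ta1,Ta2}.

\subsection{Pseudo-Expectations from States}

Let $\psi$ be a state on a unital $C^*$-algebra containing $\D$, with GNS
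representation $\pi$ and cyclic vector $\Omega$. We write $\Theta_\psi$ for the
compression of $\pi$ to $\overline{\pi(\D)\Omega}$. It is a ucp map extending the
GNS representation of $\psi|_\D$. The first lemma is an application of the
rigidity of $I(\D)$; compare \cite[Section 3]{KM}.

\begin{lemma}\label{cone}
If $y\in I(\D)$ is self-adjoint and $y\not\le0$, then there are a nonzero projection
$p\in\D$ and $a_1,\dots,a_n\in\D p$ with $\sum_ia_i^*ya_i\ge p$.
\end{lemma}

\begin{proof}
Suppose not, and let $K$ be the cone of finite sums $\sum a_i^*ya_i$, $a_i\in\D$.
If $d\in\D_{sa}$ and $d\le k\in K$, then $d\le0$, since otherwise we could multiply
on both sides by $d^{-1/2}1_{[\eps,\infty)}(d)$ for a small $\eps$. So each state of
$\D$ is nonnegative on $\D_{sa}\cap(I(\D)_+-K)$. The cone $I(\D)_+-K$ has $1$ as an
interior point. By Hahn--Banach, the state extends to a state $\psi$ on $I(\D)$
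which is nonpositive on $K$, and then $\Theta_\psi(y)\le0$.

The direct sum $\Theta$ of these maps is a faithful representation on $\D$. Extend
$(\Theta|_\D)^{-1}$ to a ucp map $T$ into $I(\D)$. Rigidity gives
$T\circ\Theta=\id$, so $y\le0$, a contradiction.
\end{proof}

We will use two facts about a state $\psi$ on $\M$ and a projection $f\in\M$ with
$\psi(f)=1$.
\begin{itemize}
\item[(S1)] If $\psi$ is singular, $\mu\in\M_*^+$ and $\eps>0$, then some projection
$f'\le f$ has $\psi(f')=1$ and $\mu(f')<\eps$. Indeed, $f$ is a sum of projections
annihilated by $\psi$ \cite[Thm.~III.3.8]{Ta1}.
\item[(S2)] If $\psi|_\D$ is normal, then $\psi$ is a weak* limit of normal states
supported in $f$ whose restrictions to $\D$ converge in norm. Indeed, the normal
states of $f\M f$ are weak* dense in its states, and Mazur's theorem applies in $\D_*$.
\end{itemize}
When $\D_*$ is separable, we fix a strongly dense sequence $(u_k)_{k\ge1}$ in the
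unitary group of $\D$ and put
\[
 \Lambda(x)=\sum_k2^{-k}u_k^*xu_k,\qquad x\in\M.
\]
The use of singular extensions in the next proof goes back to Pop \cite{Pop}.

\begin{proposition}\label{necessary}
Suppose that $\D_*$ is separable and that \Irr\ or \NE\ fails. Then there are a
projection $e\in\M$ and pseudo-expectations $\Phi_0,\Phi_1$ with
$\Phi_0(e)=0\ne\Phi_1(e)$.
\end{proposition}

\begin{proof}
It suffices to find states $\psi^0,\psi^1$ on $\M$ with the same normal restriction
to $\D$, and a projection $e\le z$, where $z\in Z(\D)$ is the central support of
that restriction, such that
\begin{equation}\label{two}
 \Theta_{\psi^0}(e)=0,\qquad\Theta_{\psi^1}(e)=1.
\end{equation}
Indeed, $zI(\D)z$ is injective, so there are ucp maps $T_i$ into it with
$T_i(\Theta_{\psi^i}(d))=dz$ for $d\in\D$. Given any pseudo-expectation $\Phi$, put
$\Phi_i(x)=T_i(\Theta_{\psi^i}(x))+(1-z)\Phi(x)(1-z)$. Then $\Phi_0(e)=0$ and
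$\Phi_1(e)=z$.

Suppose \Irr\ fails, and take a projection $f\in\D^c\setminus\D$. Let $z_1$ and $z_0$
be the least projections of $Z(\D)$ above $f$ and $1-f$, respectively. Then
$z=z_0z_1\ne0$. Put $e=zf$. Multiplication by $e$ and multiplication by $z-e$ are
both faithful on $\D z$. So a faithful normal state of $\D z$ has extensions with
$\psi^1(e)=1$ and $\psi^0(z-e)=1$. These satisfy \eqref{two}, because $e$ commutes
with $\D$.

Suppose \NE\ fails. Taking a singular part and normalizing, we get a singular state
$\psi$ such that $\chi=\psi|_\D$ is normal. Let $z$ be the central support of $\chi$.
The state $\psi\circ\Lambda$ is again singular. Starting with $f_1=z$ and
alternating (S2) and (S1), choose normal states $\psi_n$ and decreasing projections
$f_n$ with $\psi(\Lambda(f_n))=1$ and
\[
 \|\psi_n|_\D-\chi\|<1/n,\qquad\psi_n(\Lambda(f_n))>1-1/n,\qquad
 \psi_n(\Lambda(f_{n+1}))<1/n.
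\]
Put $e=\sum_{n\text{ odd}}(f_n-f_{n+1})$. Let $\psi^0$ and $\psi^1$ be weak* cluster
points of $(\psi_{2n})$ and $(\psi_{2n+1})$. Both extend $\chi$, and
$\psi^0(\Lambda(e))=0=\psi^1(\Lambda(1-e))$. Since $\chi$ is normal, the vectors
$\pi(u_k)\Omega$ are total in $\overline{\pi(\D)\Omega}$ in either GNS
representation. This gives \eqref{two}.
\end{proof}

\subsection{First Consequences of \Irr\ and \NE}

\begin{lemma}\label{faithful}
If $\D_*$ is separable and \Irr\ holds, then $\M$ has a faithful normal state, and
every normal conditional expectation $\M\to\D$ is faithful.
\end{lemma}

\begin{proof}
Let $\mu$ be a normal state on $\M$ which is faithful on $\D$. The support
$\bigvee_ku_ks(\mu)u_k^*$ of $\mu\circ\Lambda$ commutes with $\D$. So it lies in
$\D$, and therefore equals $1$. The support of a normal conditional expectation
also commutes with $\D$, and equals $1$ for the same reason.
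\end{proof}

Condition \NE\ will mostly be used in the following form.

\begin{lemma}\label{compact}
Assume \NE. Let $\omega$ be a faithful normal state on $\M$ and $\phi=\omega|_\D$.
If $\psi_n\in\M_*^+$ satisfy
\[
 \|(\psi_n|_\D-\phi)_+\|\to0\quad\text{and}\quad\ip{\psi_n^{1/2}}{\omega^{1/2}}\to0,
\]
then $\psi_n(1)\to0$. The second hypothesis may be replaced by
$\omega(s(\psi_n))\to0$.
\end{lemma}

\begin{proof}
The sequence is bounded. Each of its weak* cluster points in $\M^*$ is dominated by
$\phi$ on $\D$, and so is normal. Hence $\{\psi_n\}$ is relatively weakly compact in
$\M_*$. Let $e_n$ be the support of $(\psi_n-\omega)_+$. The Powers--St{\o}rmer
inequality gives
\[
 \psi_n(1-e_n)+\omega(e_n)=\tfrac12\bigl(\psi_n(1)+1-\|\psi_n-\omega\|\bigr)
 \le\ip{\psi_n^{1/2}}{\omega^{1/2}}\to0.
\]
So $e_n\to0$ $\sigma$-strongly, and weak compactness yields $\psi_n(e_n)\to0$
\cite[Lemma III.5.5]{Ta1}. The last assertion follows from Cauchy--Schwarz.
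\end{proof}

\subsection{Projections of Finite Index}

Let $F:\A\to\B$ be a normal conditional expectation. Finite index passes to
subprojections in $\B$ and to projections equivalent in $\B$. Moreover,
\begin{equation}\label{index}
 p\text{ has finite index}\iff
 \inf\{\|F(e)\|:e\in p\A p\text{ a nonzero projection}\}>0.
\end{equation}
For the nontrivial direction, let the infimum be $1/C$. Spectral theory gives
$\|x\|\le C\|F(x)\|$ on $(p\A p)_+$. Now apply this to
$(F(x)+\eps)^{-1/2}x(F(x)+\eps)^{-1/2}$.

Part (i) of the next lemma adapts an exhaustion argument of Popa \cite{Po}.

\begin{lemma}\label{tracial}
Suppose that $F$ preserves a faithful normal tracial state $\tau$, and that no
nonzero projection of $\B$ has finite index.
\begin{enumerate}
\item For each $\eps>0$ there is $b\in\A_+$ such that $F(b)$ is a projection,
$\tau(b)>1-\eps$, and $\tau(s(b))<\eps$.
\item $L^2(\A)$ has infinite dimension as a left (equivalently, right) $\B$-module.
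\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p\in\B$ be a nonzero projection. By \eqref{index}, some nonzero projection
$e\le p$ has $\|F(e)\|<\eps$. Then $\tau(e)<\eps\tau(s(F(e)))$, so
$\tau(e)<\eps\tau(p')$ for $p'=1_{[t,\infty)}(F(e))\le p$ and small $t>0$. With
$a=F(e)^{-1/2}p'$, the element $b'=aea$ satisfies $F(b')=p'$ and
$\tau(s(b'))<\eps\tau(p')$. A maximal orthogonal family of such projections $p'$ has
sum $1$. Let $b$ be a large finite sum of the corresponding elements $b'$.

(ii) If the dimension is finite, then $e\mapsto\dim_\B(L^2(\A)e)$ is the restriction
of a normal functional on $\A$, so it tends to $0$ with $\tau(e)$. But
$L^2(\A)s(b)$ contains $\overline{\B b^{1/2}}\cong L^2(\B)F(b)$, whose dimension
exceeds $1-\eps$.
\end{proof}

\subsection{Cores}\label{cores}

Let $\A$ be a $W^*$-algebra with a faithful normal state $\omega$. For an interval
$I$, put $\H_\omega I=1_I(\log\Delta_\omega)L^2(\A)$. The \emph{core}
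$\tA=\A\rtimes_{\sigma^\omega}\bbR$ carries a semifinite trace $\tau$ and a dual
action $\theta$ with fixed-point algebra $\A$. For $\psi\in\A_*^+$, the dual weight is
$\widetilde\psi=\tau(h_\psi\,\cdot\,)$, and we put $h=h_\omega$. We recall the
following from \cite[Chs.~X, XII]{Ta2} and \cite[Ch.~II]{Te}.
\begin{itemize}
\item[(C1)] $\theta_s(h_\psi)=e^{-s}h_\psi$, $s(h_\psi)=s(\psi)$, and $h^{it}$
implements $\sigma_t^\omega$. The map $\psi\mapsto h_\psi$ extends linearly to
$\A_*$, and $\tau(1_{(t,\infty)}(|h_\psi|))=\|\psi\|/t$ for $t>0$.
\item[(C2)] $\tau(xf(h))=\omega(x)\int_0^\infty f(t)t^{-2}\,dt$ for $x\in\A$ and
integrable $f$. Thus $xf(h)\mapsto x\omega^{1/2}\otimes f$ identifies $L^2(\tA)$
with $L^2(\A)\otimes L^2(\bbR_+,t^{-2}dt)$. For $I_\delta=[1,e^\delta]$ and
$q_\delta=1_{I_\delta}(h)$, it follows that
\[
 L^2(\tA)q_\delta=L^2(\A)\otimes L^2(I_\delta),\qquad
 q_\delta L^2(\tA)q_\delta\subseteq\H_\omega[-\delta,\delta]\otimes L^2(I_\delta).
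\]
\item[(C3)] $\tA$ is the fixed-point algebra of the flow
$\alpha_t=\sigma^\omega_t\otimes\Ad U_t$ on $\A\vt B(L^2(\bbR))$, where $U$ is the
translation group. An element $x$ of the centralizer $\A_\omega$ corresponds to
$x\otimes1$.
\end{itemize}

Let $E:\M\to\D$ be a faithful normal conditional expectation, $\phi$ a faithful
normal state on $\D$, and $\omega=\phi\circ E$. Then $\tD\subseteq\tM$, with the same
$\tau$, $\theta$ and $h$. The map $E\otimes\id$ restricts to the $\tau$-preserving
conditional expectation $\tE$, which commutes with $\theta$. By Connes' cocycle
theorem these data do not depend on $\phi$, up to isomorphism. For a projection
$p\in\D$, the core inclusion of $(p\M p,p\D p)$ is $(p\tM p,p\tD p)$.

The state $\omega$ on $\A$ is \emph{lacunary with gap $\gamma>0$} if the spectrum of
$\log\Delta_\omega$ meets $(-\gamma,\gamma)$ only in $0$. In that case (C2) gives
\begin{equation}\label{lac}
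 q_\delta\tA q_\delta=\A_\omega\vt L^\infty(I_\delta),\qquad0<\delta<\gamma.
\end{equation}
We say that $\A$ has \emph{trivial flow} if $Z(\tA)=Z(\A)$. Such an algebra is of
type $III$, and for factors the condition means type $III_1$. The next lemma is
Connes' construction of lacunary states \cite[Section 5.2]{Co}, arranged for
algebras with center.

\begin{lemma}\label{three}
Every nonzero $W^*$-algebra $\D$ with separable predual has a nonzero corner $p\D p$
which
\begin{itemize}
\item[\textup{(a)}] is abelian, or
\item[\textup{(b)}] has a lacunary faithful normal state with centralizer of type
$II_1$, or
\item[\textup{(c)}] has trivial flow.
\end{itemize}
\end{lemma}

\begin{proof}
A type $I$ summand gives (a), and a type $II$ summand gives (b) with a trace. So
assume that $\D$ is of type $III$ and that $\theta$ acts nontrivially on $Z(\tD)$. Fix
a faithful normal state $\phi$.

The elements of $Z(\tD)$ with norm-continuous orbit form a weak*-dense
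$C^*$-algebra, so the flow on its spectrum moves some point $w$. Choose $\eps>0$
with $s\cdot w\ne w$ for $0<|s|\le20\eps$. By compactness, a nonzero function
supported close enough to $w$ has a support projection $z\in Z(\tD)$ with
\[
 z\theta_s(z)=0\qquad(\eps\le|s|\le20\eps).
\]
Choose a closed interval $I$ of length $\eps$ with $r=z1_I(\log h)\ne0$, and put
$p=\bigvee_s\theta_s(r)$. This projection is $\theta$-invariant and commutes with
$h$, so $p\in\D_\phi$. Suppose $x\in p\D p$ has Arveson spectrum in
$[2\eps,19\eps]$. In the product
\[
 \theta_s(r)x\theta_t(r)=\theta_s(z)\theta_t(z)\cdot1_{I+s}(\log h)\,x\,1_{I+t}(\log h),
\]
the first factor vanishes if $\eps\le|s-t|\le20\eps$, and the second vanishes
otherwise. So $x=0$.

Replace $\D$ by $p\D p$. Then $\log\Delta_\phi$ has no spectrum in
$\pm(2\eps,19\eps)$. Hence the spectral subspace $\B\subseteq\D$ for
$[-2\eps,2\eps]$ is a $W^*$-subalgebra, and
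$\overline{\B\phi^{1/2}}=\H_\phi[-2\eps,2\eps]$. The generator of $\sigma^\phi|_\B$
has norm at most $2\eps$. By the Kadison--Sakai theorem,
$\sigma_t^\phi|_\B=\Ad e^{itk}$ for some $k\in\B_{sa}$ with $\|k\|\le2\eps$, and
necessarily $k\in\D_\phi$. Let $\phi'$ be the normalization of
$\phi(e^{-k}\,\cdot\,)$. Then $\log\Delta_{\phi'}=\log\Delta_\phi-k+JkJ$ vanishes on
$\overline{\B\phi^{1/2}}$, and has modulus at least $15\eps$ on the orthogonal
complement. So $\phi'$ is lacunary. The core of a type $III$ algebra is of type
$II_\infty$, so \eqref{lac} shows that $\D_{\phi'}$ is of type $II_1$.
\end{proof}

In case (c) we use the theorem of Haagerup and St{\o}rmer \cite{HS}, which extends
Connes--St{\o}rmer transitivity. It states that for normal states $\chi,\phi$ on
$\D$,
\[
 \inf_{u\in U(\D)}\|u\chi u^*-\phi\|=\|\hat\chi-\hat\phi\|,\quad\text{where }
 \hat\chi(z)=\tau(z1_{(1,\infty)}(h_\chi)),\ z\in Z(\tD).
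\]
If the flow is trivial, then $\hat\chi=\chi|_{Z(\D)}$.

\begin{lemma}\label{homog}
Let $\D$ have separable predual and trivial flow, let $\F$ be a type $I$ factor with
separable predual, and let $\eps>0$. Let $\phi$ and $\chi$ be normal states on $\D$
and $\D\vt\F$ with $\chi(z\otimes1)=\phi(z)$ for $z\in Z(\D)$. Then there are
isometries $s_i\in\D$ with $\sum s_is_i^*=1$ such that the isomorphism
\[
 \pi:\M\vt\F\to\M,\qquad\pi([x_{ij}])=\sum s_ix_{ij}s_j^*,
\]
which carries $\D\vt\F$ onto $\D$, satisfies $\|\phi\circ\pi|_{\D\vt\F}-\chi\|<\eps$.
\end{lemma}

\begin{proof}
Start with any such isometries. Then $\pi(z\otimes1)=z$ for $z\in Z(\D)$, so
$\chi\circ\pi^{-1}$ and $\phi$ agree on $Z(\D)$. Replace $s_i$ by $us_i$ for a
suitable unitary $u\in\D$.
\end{proof}

\section{Existence of a Conditional Expectation}

\begin{theorem}\label{exists}
If $\D_*$ is separable and $(\M,\D)$ satisfies \Irr\ and \NE, then there is a faithful
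normal conditional expectation $\M\to\D$.
\end{theorem}

The hypotheses of this theorem are in force throughout the section. We treat cases
(b) and (c) of Lemma \ref{three} in turn.

\subsection{The Lacunary Case}

\begin{proposition}\label{Elac}
If $\D$ has a lacunary faithful normal state $\phi$, then there is a conditional
expectation $\M\to\D$.
\end{proposition}

\begin{proof}
Put $\P=\D_\phi$. By \NE, the state extensions of $\phi$ form a weakly compact convex
subset of $\M_*$. The unitary group of $\P$ acts on it by affine isometries. By the
Ryll-Nardzewski theorem there is a fixed point $\psi$, so that $b\psi^{1/2}=\psi^{1/2}b$
for $b\in\P$. The isometry $V:L^2(\D)\to L^2(\M)$ given by
$V(a\phi^{1/2})=a\psi^{1/2}$ is left $\D$-linear and right $\P$-linear.

Fix $\delta>0$ smaller than the gap. By (C2) and \eqref{lac}, for $x\in\M$ the operator
$V^*xV\otimes1$ on $L^2(\tD)q_\delta$ commutes with the right action of
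$q_\delta\tD q_\delta$. It is therefore left multiplication by a unique
$\Psi(x)\in\tD z$, where $z$ is the central support of $q_\delta$ in $\tD$. The map
$\Psi:\M\to\tD z$ is ucp, and $\Psi(d)=dz$ for $d\in\D$.

Since $\sum_{n\in\mathbb Z}\theta_{n\delta}(q_\delta)=1$, there are central projections
$z_n\le\theta_{n\delta}(z)$ with sum $1$. Then
$x\mapsto\sum_nz_n\theta_{n\delta}(\Psi(x))$ is a ucp map $\M\to\tD$ fixing $\D$.
Compose it with the conditional expectation $\tD\to\D$ obtained by averaging $\theta$
against an invariant mean on $\bbR$.
\end{proof}

\subsection{The Case of Trivial Flow}

Here the centralizer of a state may be trivial, so a fixed point for it carries no
information. We work instead with unitaries which almost commute with a state. We
first obtain a coarse lower bound, then convert it into a Lipschitz estimate for
commutators, and finally sharpen that estimate to an identity.

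\begin{proposition}\label{Etriv}
If $\D$ has trivial flow, then there are a nonzero projection $z\in Z(\D)$ and a
conditional expectation $z\M z\to\D z$.
\end{proposition}

\begin{proof}
Fix a faithful normal state $\omega$ on $\M$ (Lemma \ref{faithful}). Put
$\phi=\omega|_\D$, $\xi=\phi^{1/2}\in L^2(\D)$ and $\zeta=\omega^{1/2}\in L^2(\M)$. By
Lemma \ref{compact} there is $c\in(0,1]$ such that, for normal states $\psi$ on $\M$,
\begin{equation}\label{overlap}
 \|\psi|_\D-\phi\|\le c\implies\ip{\psi^{1/2}}{\zeta}\ge c.
\end{equation}
Put $\delta=c^2/32$.

Let $\K$ be the $\D$-bimodule $L^2(\D)\oplus L^2(\M)$. For a density matrix
$\rho\in M_k$, define an isometry $\iota:\K\to\K\otimes L^2(M_k)$ by
$\iota\eta=\eta\otimes\rho^{1/2}$. For a unitary $u\in\D\otimes M_k$, put
\[
 T_{\rho,u}\,\eta=\iota^*\bigl(u(\iota\eta)u^*\bigr).
\]
Let $\T$ be the set of all these operators, as $k$, $\rho$ and $u$ vary. They are
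contractions which preserve both summands of $\K$ and commute with $J$. The set $\T$
contains $1$. It is closed under adjoints (use $u^*$) and convex combinations (use
$t\rho_1\oplus(1-t)\rho_2$ and $u_1\oplus u_2$). It is also closed under products (use
$\rho_1\otimes\rho_2$ and $u_1u_2$, where $u_j$ occupies $\D$ and the $j$th matrix
factor).

\medskip\noindent
\emph{Step 1: if $T\in\T$ and $\ip{T\xi}{\xi}\ge1-\delta$, then $\|T\zeta\|\ge c$.}

Write $T=T_{\rho,u}$. Then $\|u(\iota\xi)u^*-\iota\xi\|\le c/4$, so conjugation by $u$
moves the state $\phi\otimes\rho$ by at most $c/2$. Let $\F=M_k^{\otimes m}$, and let
$u_j\in\D\otimes\F$ be the copy of $u$ occupying $\D$ and the $j$th factor. Consider
the positive unit vectors
\[
 \eta_j=u_j\bigl(\zeta\otimes(\rho^{1/2})^{\otimes m}\bigr)u_j^*\in L^2(\M\otimes\F),
 \qquad1\le j\le m.
\]
The state of $\eta_j$ on $\D\otimes\F$ is within $c/2$ of
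$\phi\otimes\rho^{\otimes m}$. Apply Lemma \ref{homog} to the latter state with
$\eps=c/2$, and transport \eqref{overlap} by $\pi$. This gives
$\ip{\eta_j}{(\omega\circ\pi)^{1/2}}\ge c$ for all $j$.

For $i\ne j$, the vector $\eta_i$ has the tensor factor $\rho^{1/2}$ in position $j$,
and $\eta_j$ has it in position $i$. Hence $\ip{\eta_i}{\eta_j}=\|T\zeta\|^2$.
Therefore
\[
 c^2\le\Bigl\|\frac1m\sum_j\eta_j\Bigr\|^2\le\frac1m+\|T\zeta\|^2,
\]
and we let $m\to\infty$.

\medskip\noindent
\emph{Step 2: there is a nonzero $\eta=J\eta\in L^2(\M)$ such that, with
$C=\delta^{-1/2}$,}
\begin{equation}\label{lip}
 \|a\eta-\lambda\eta a\|\le C\|a\xi-\lambda\xi a\|\qquad(a\in\D,\ \lambda>0).
\end{equation}

Let $K=\{\eta\in L^2(\M):\|\eta\|\le1,\ J\eta=\eta,\ \ip{\eta}{\zeta}\ge c^2\}$, a
weakly compact convex set. For a positive operator $S\in\T$ and $\eta\in K$, put
\[
 g(S,\eta)=\ip{(1-S)\eta}{\eta}-\delta^{-1}\ip{(1-S)\xi}{\xi}.
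\]
We claim that $\min_{\eta\in K}g(S,\eta)\le0$. Let $\kappa=\ip{(1-S)\xi}{\xi}$, and let
$n\ge0$ be an integer with $n\kappa\le\delta$. Since $1-S^n\le n(1-S)$, Step 1 gives
$\|S^n\zeta\|\ge c$. So $\eta=S^{2n}\zeta$ belongs to $K$, and
\[
 \ip{(1-S)\eta}{\eta}\le\max_{0\le s\le1}(1-s)s^{4n}\le\frac1{n+1}.
\]
If $\kappa>0$, the largest admissible $n$ has $1/(n+1)<\kappa/\delta$. If $\kappa=0$,
let $n\to\infty$. This proves the claim.

The function $g$ is affine in $S$, and convex and weakly lower semicontinuous in
$\eta$. By the minimax theorem \cite{Fan}, a single $\eta\in K$ satisfies
$g(S,\eta)\le0$ for all positive $S\in\T$. Taking
$S=(2+T_{\rho,u}+T_{\rho,u}^*)/4$, we obtain
\[
 \|[u,\eta\otimes\rho^{1/2}]\|\le C\|[u,\xi\otimes\rho^{1/2}]\|
\]
for all $\rho$ and $u$. Differentiating along $u=e^{itA}$ gives the same inequality
for self-adjoint $A$ in place of $u$. Take $\rho^{1/2}$ proportional to
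$\operatorname{diag}(\lambda,1)$ and $A=a\otimes e_{12}+a^*\otimes e_{21}$. Up to a
scalar, the commutator on the left has the two entries $a\eta-\lambda\eta a$ and
$-J(a\eta-\lambda\eta a)$, and similarly on the right. This proves \eqref{lip}.

\medskip\noindent
\emph{Step 3: a bimodule map.}

Letting $\lambda\to0$ and $\lambda\to\infty$ in \eqref{lip}, we see that
$V(a\xi)=a\eta$ and $W(\xi a)=\eta a$ define operators $L^2(\D)\to L^2(\M)$ of norm at
most $C$. Write $\Delta=\Delta_\phi$, so that $\xi a=\Delta^{1/2}a\xi$. Since
\[
 (V-W)v=(Vv-\lambda W\Delta^{1/2}v)-W(v-\lambda\Delta^{1/2}v),
\]
inequality \eqref{lip} gives
\begin{equation}\label{VW}
 \|(V-W)v\|\le2C\|(1-\lambda\Delta^{1/2})v\|\qquad(\lambda>0)
\end{equation}
for $v\in\D\xi$. As $\D\xi$ is a core for $\Delta^{1/2}$, this holds on the whole domain
of $\Delta^{1/2}$.

Let $v\in\H_\phi I$ with $I$ bounded. Divide $I$ into $n$ disjoint intervals of equal
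length, and let $v=\sum_jv_j$ be the corresponding orthogonal decomposition. Choosing
$\lambda$ in \eqref{VW} separately for each interval gives
$\|(V-W)v_j\|\le C'\|v_j\|/n$, with $C'$ independent of $n$ and $j$. Hence
$\|(V-W)v\|\le C'\|v\|/\sqrt n$ for every $n$, and so $V=W$.

Thus $V$ is a $\D$-bimodule map, and $V\xi=\eta\ne0$. The partial isometry $U$ in its
polar decomposition is also a bimodule map, so $z=U^*U$ is a nonzero projection in
$Z(\D)$. For $x\in z\M z$, the operator $U^*xU$ commutes with the right action of
$\D$, and therefore lies in $\D z$. The map $x\mapsto U^*xU$ is the required
conditional expectation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exists}]
By \NE, every conditional expectation for a corner of $(\M,\D)$ is normal. Abelian
$W^*$-algebras are injective. So by Lemma \ref{three} and Propositions \ref{Elac} and
\ref{Etriv}, every nonzero central projection of $\D$ dominates a nonzero projection
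$p\in\D$ admitting a normal conditional expectation $E_p:p\M p\to p\D p$.

Let $z$ be the central support of $p$ in $\D$. Choose a row $v=(v_j)$ of partial
isometries in $\D p$ with $\sum v_jv_j^*=z$. Then
$x\mapsto v(E_p\otimes\id)(v^*xv)v^*$ is a normal conditional expectation
$z\M z\to\D z$. Consequently a maximal orthogonal family of projections
$z_i\in Z(\D)$ admitting conditional expectations $E_i:z_i\M z_i\to\D z_i$ has sum
$1$. Put $E(x)=\sum_iE_i(z_ixz_i)$. This is normal, and faithful by Lemma
\ref{faithful}.
\end{proof}

\section{Characterization: Finite Index in the Core}

In this section $\D_*$ is separable, \Irr\ holds, and $E:\M\to\D$ is a faithful normal
conditional expectation. Given a faithful normal state $\phi$ on $\D$, we write
$\omega=\phi\circ E$, $\zeta=\omega^{1/2}$ and $\P=\D_\phi$. The spaces
$\H_\omega I\subseteq L^2(\M)$ are $\P$-bimodules.

\subsection{From \NE\ to Finite Index}

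\begin{lemma}\label{dim}
Assume \NE, and let $\delta\ge0$. Suppose either that $\phi$ is a trace and
$\H=\H_\omega(-\infty,\delta]$, or that $\phi$ is lacunary with gap $\gamma>2\delta$ and
$\H=\H_\omega[-\delta,\delta]$.
\begin{enumerate}
\item If $p_n\in\P$ are projections with $\phi(p_n)\to0$, and $\eta_n\in\H p_n$ satisfy
$\psi_{\eta_n}\le\phi$ on $\P$, then $\|\eta_n\|\to0$.
\item If $\P$ is of type $II_1$, then the center-valued dimension of the left
$\P$-module $\H$ is finite almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We first check that $\psi_{\eta_n}\le\phi$ on all of $\D$. In the tracial case
$\P=\D$. In the lacunary case, let $E_\P:\D\to\P$ be the $\phi$-preserving conditional
expectation. An element $a\in\ker E_\P$ has Arveson spectrum outside
$(-\gamma,\gamma)$, so $a\H\perp\H$. Thus $\psi_{\eta_n}|_\D$ factors through $E_\P$.

By polar decomposition, $\psi_{\eta_n}^{1/2}=\eta_nv_n^*$ for a partial isometry
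$v_n\in\M$. Hence
\[
 \ip{\psi_{\eta_n}^{1/2}}{\zeta}=\ip{\eta_n}{\zeta v_np_n}
 =\ip{\Delta_\omega^{1/2}\eta_n}{v_np_n\zeta}\le e^{\delta/2}\phi(p_n)^{1/2}\to0.
\]
Now apply Lemma \ref{compact}.

(ii) Suppose that the dimension is infinite on a nonzero projection $z\in Z(\P)$. Let
$p_n$ be one of $n$ equivalent projections in $\P$ with sum $1$. Then $\H$ is a direct
sum of $n$ copies of $\H p_n$, so $\H p_n$ also has infinite dimension on $z$. It
therefore contains a copy of $L^2(\P)z$, and hence a vector with functional
$\phi(z\,\cdot\,)$ on $\P$. This contradicts (i).
\end{proof}

\begin{lemma}\label{abelian}
If \NE\ holds and $\D$ is abelian, then $z\M z=\D z$ for some nonzero projection
$z\in\D$.
\end{lemma}

\begin{proof}
Let $\H=\H_\omega(-\infty,0]$. For a projection $p\in\D$, let $r(p)\in\D$ be the support
of the left action of $\D$ on $\H p$. Then $r(p\vee p')=r(p)\vee r(p')$. Since $\D r(p)$
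is abelian and $\sigma$-finite, it has a separating vector in $\H p$. So
$\phi(r(p)\,\cdot\,)$ is a vector functional there. Lemma \ref{dim}(i) now shows that
\begin{equation}\label{cont}
 \phi(r(p))\to0\quad\text{as}\quad\phi(p)\to0.
\end{equation}

For a finite partition of unity $\Q$ by projections of $\D$, put
$d_\Q=\sum_{p\in\Q}r(p)$. These integer-valued functions increase under refinement. Let
$d$ be their essential supremum, and suppose $d=\infty$ almost everywhere. Given $n$,
choose $\Q$ with $\phi(\{d_\Q\ge n\})\ge1/2$. Select each member of $\Q$ independently
with probability $1/n$, and let $p$ be the sum of those selected. The mean of $\phi(p)$
is $1/n$, while the mean of $\phi(r(p))$ is at least
$\frac12(1-(1-1/n)^n)\ge\frac14$. For large $n$ this contradicts \eqref{cont}.

So $d$ is finite on a set of positive measure. We can therefore find $\Q$, $p\in\Q$, and
a nonzero projection $z\le p$ on which $d_\Q=d$. Let $z'\le z$ be a projection in $\D$.
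Splitting $p$ into $z'$ and $p-z'$ does not increase $d_\Q$ on $z$, so
$z\,r(z')\,r(p-z')=0$. Also $r(z')\ge z'$, because $z'\zeta\in\H z'$. It follows that
$z'\H(z-z')=0$.

Interchanging $z'$ and $z-z'$ and applying $J$, we also get $z'(J\H)(z-z')=0$. Since
$\H+J\H=L^2(\M)$, we conclude that $z'\M(z-z')=0$ for all such $z'$. So $z\M z$ commutes
with $\D$, and \Irr\ finishes the proof.
\end{proof}

\begin{proposition}\label{toindex}
If \NE\ holds, then $1\in\tD$ is a sum of projections of finite index for $\tE$.
\end{proposition}

\begin{proof}
The supremum of all projections of finite index is central in $\tD$ and
$\theta$-invariant, so it lies in $Z(\D)$. If it equals $1$, then by comparison every
nonzero projection of $\tD$ dominates a nonzero one of finite index, and we are done by
maximality. Otherwise we pass to its complement and then to a corner given by Lemma
\ref{three}. So it suffices to find one nonzero projection of finite index in $\tD$ when
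$\D$ is of kind (a), (b) or (c). Case (a) follows from Lemma \ref{abelian}.

\emph{Case} (b). Let $\phi$ be the lacunary state, with gap $\gamma$. Fix
$0<\delta<\gamma/2$ and put $\H=\H_\omega[-\delta,\delta]$. By Lemma \ref{dim}(ii), there
is a nonzero projection $z\in Z(\P)$ such that $z\H z$ has finite left dimension over
$\P z$. Being $J$-invariant, it also has finite right dimension. Put $r=zq_\delta$. By
(C2) and \eqref{lac},
\[
 L^2(r\tM r)\subseteq z\H z\otimes L^2(I_\delta)
\]
has finite right dimension over $r\tD r=\P z\vt L^\infty(I_\delta)$. Apply Lemma
\ref{tracial}(ii).

\emph{Case} (c). Suppose there is no such projection. Fix $\phi$ and $\eps>0$, and let
$q=1_{(1,\infty)}(h)$. By (C2), $\tau(q\,\cdot\,)$ is a state on $\tM$ extending $\omega$.
Lemma \ref{tracial}(i) gives $b\in(q\tM q)_+$ such that $\tE(b)$ is a projection,
$\tau(b)>1-\eps$ and $\tau(s(b))<\eps$.

Put $\F=B(L^2(\bbR))$ and use (C3). Extend $\tau(q\,\cdot\,)|_{\tD}$ to a normal state
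$\phi_0$ on $\D\vt\F$, and set
\[
 \phi_n=\frac1n\int_0^n\phi_0\circ\alpha_t\,dt\quad(n\ge1),\qquad
 \omega_n=\phi_n\circ(E\otimes\id),\qquad\psi_n=\omega_n(b^{1/2}\,\cdot\,b^{1/2}).
\]
Each $\omega_n$ restricts to $\tau(q\,\cdot\,)$ on $\tM$. The functional
$\psi_0-\omega_0(\,\cdot\,b)$ vanishes on $\tM$, the fixed-point algebra of $\alpha$. By
Hahn--Banach it lies in the closed span of the functionals $\mu-\mu\circ\alpha_t$ with
$\mu$ normal. So its averages $\psi_n-\omega_n(\,\cdot\,b)$ tend to $0$ in norm.

On $\D\vt\F$ we have $\omega_n(\,\cdot\,b)=\phi_n(\,\cdot\,\tE(b))$, which is within
$\sqrt\eps$ of $\phi_n$ by Cauchy--Schwarz. Fix $n$ so large that
$\|\psi_n|_{\D\vt\F}-\phi_n\|<\sqrt\eps+\eps$. As $\phi_n$ agrees with $\phi$ on $Z(\D)$,
Lemma \ref{homog} provides $\pi$ with $\|\phi\circ\pi|_{\D\vt\F}-\phi_n\|<\eps$. Since
$E\circ\pi=\pi\circ(E\otimes\id)$, also $\|\omega\circ\pi-\omega_n\|<\eps$. Because
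$s(\psi_n)\le s(b)$, the functional $\psi=\psi_n\circ\pi^{-1}\in\M_*^+$ satisfies
\[
 \psi(1)>1-\eps,\qquad\|\psi|_\D-\phi\|<\sqrt\eps+2\eps,\qquad\omega(s(\psi))<2\eps.
\]
As $\eps\to0$, this contradicts Lemma \ref{compact}.
\end{proof}

\subsection{From Finite Index to \NE}

\begin{proposition}\label{fromindex}
If $1\in\tD$ is a sum of projections of finite index for $\tE$, then \NE\ holds.
\end{proposition}

\begin{proof}
Otherwise some singular state on $\M$ has a normal restriction $\chi$ to $\D$. By (S1) and
(S2), there are normal states $\psi_n$ whose supports $f_n$ satisfy $\omega(f_n)\to0$, and
whose restrictions $\chi_n=\psi_n|_\D$ converge to $\chi$ in norm.

Choose a nonzero projection $r\le1_{(1,2]}(h_\chi)$ in $\tD$ of finite index, with constant
$C$. Put $r_n=r\wedge1_{[0,1/2]}(|h_{\chi_n}-h_\chi|)$. By (C1), $\tau(r)<\infty$ and
$\tau(r-r_n)\le2\|\chi_n-\chi\|\to0$. Moreover,
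$\frac12r_n\le r_nh_{\chi_n}r_n\le3r_n$. The dual weight $\widetilde\psi_n$ restricts to
$\widetilde\chi_n$ on $\tD$. So for $x\in(r_n\tM r_n)_+$,
\[
 \widetilde\psi_n(x)\le C\widetilde\chi_n(\tE(x))\le3C\tau(x).
\]
Thus $y_n=h_{\psi_n}^{1/2}r_n$ is bounded, with $\|y_n\|^2\le3C$ and
$\tau(y_n^*y_n)=\widetilde\chi_n(r_n)\ge\frac12\tau(r_n)$.

Fix $t>0$ and put $g_n=1_{(t,\infty)}(h_{\psi_n})$. By (C1), $\tau(g_n)=1/t$ and
$h_{\psi_n}(1-g_n)\le tf_n$. Therefore
\[
 \tfrac12\tau(r_n)\le\tau(y_n^*g_ny_n)+\tau(y_n^*(1-g_n)y_n)\le3C/t+t\,\tau(rf_nr).
\]
Since $f_n\to0$ $\sigma$-strongly, we get $\tau(r)\le6C/t$ for all $t>0$. So $r=0$, a
contradiction.
\end{proof}

\subsection{Proof of the Main Theorem}

We need one more outside result, due to Marrakchi \cite{Ma}. If $\B\subseteq\A$ are
$\sigma$-finite $W^*$-algebras with a faithful normal conditional expectation $\A\to\B$,
then for each $y\in\A$ the weak*-closed convex hull of $\{uyu^*:u\in U(\B)\}$ meets
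$\B'\cap\A$.

\begin{proof}[Proof of Theorem \ref{main}]
Each of (i) and (ii) implies (iii), by Proposition \ref{necessary}. Conditions (iii) and
(iv) are equivalent, by Theorem \ref{exists} and Propositions \ref{toindex} and
\ref{fromindex}. Assume that they hold. We show that every pseudo-expectation $\Phi$
equals $E$, which gives both (i) and (ii).

If $\Phi\ne E$, then some $x\in\M_{sa}$ has $E(x)=0$ and $\Phi(x)\not\le0$. Lemma
\ref{cone} gives a nonzero projection $p\in\D$ and an element $y=\sum a_i^*xa_i\in p\M p$
with $E(y)=0$ and $\Phi(y)\ge p$. Extend a normal state of $\D$ supported in $p$ to a state
$\chi$ on $I(\D)$. By \NE, $\psi=\chi\circ\Phi$ is normal, and $\psi(uyu^*)\ge1$ for all
$u\in U(p\D p)$.

By Marrakchi's theorem and \Irr, the weak*-closed convex hull of these conjugates contains
some $y_0\in Z(\D)p$. Normality of $\psi$ gives $\psi(y_0)\ge1$. Normality of $E$ gives
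$y_0=E(y_0)=0$, a contradiction.
\end{proof}

\section{Examples}

The first example explains why Theorem \ref{main} is stated in terms of cores.

\begin{example}\label{periodic}
Let $\M$ be a $III_\lambda$ factor with separable predual, $0<\lambda<1$. Let $\omega$ be a
faithful normal state whose modular group has period $2\pi/|\log\lambda|$, and let
$\D=\M_\omega$. Then $(\M,\D)$ has a unique pseudo-expectation $E$, but no nonzero
projection of $\D$ has finite index for $E$.
\end{example}

\begin{proof}
By \cite[Ch.~IV]{Co}, $\D$ is a $II_1$ factor with $\D^c=\bbC$, and there is an isometry
$v\in\M$ with $\sigma_t^\omega(v)=\lambda^{it}v$. Let $E$ be the $\omega$-preserving
conditional expectation. The state $\omega$ is lacunary, so \eqref{lac} gives
$q_\delta\tM q_\delta=q_\delta\tD q_\delta$ for small $\delta$. The projections
$\theta_{n\delta}(q_\delta)$, $n\in\mathbb Z$, verify condition (iv) of Theorem \ref{main}.

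Now let $p\in\D$ be a nonzero projection and $n\ge1$. For a nonzero projection
$p'\le1-vv^*$ in $\D$, put $w_k=v^kp'$ for $1\le k\le n$. Then $w_k^*w_l=\delta_{kl}p'$, so
$e=\frac1n\sum_{k,l}w_kw_l^*$ is a projection under $f=\sum_kw_kw_k^*\in\D$, and
$E(e)=f/n$. If $p'$ has small enough trace, then a unitary of $\D$ conjugates $f$ under
$p$. By \eqref{index}, $p$ does not have finite index.
\end{proof}

In the non-separable examples of \cite[Thm.~5.6(ii)]{PZ}, the unique pseudo-expectation is
still a normal conditional expectation. This too can fail.

\begin{example}\label{free}
There is an inclusion of $\sigma$-finite $W^*$-algebras which has a unique
pseudo-expectation, which is faithful, but has no conditional expectation.
\end{example}

\begin{proof}
Let $\omega_0$ be a faithful state on $M_2$ with $\omega_0(e_{12})\ne0$, and let $I$ be an
uncountable set. Form the free product $(\M,\omega)=(M_2,\omega_0)*(L(\bbF_I),\tau)$. Let
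$\D$ be generated by $L(\bbF_I)$ and the diagonal matrices.

Each $y\in\M$ lies in $\M_S=M_2*L(\bbF_S)$ for some countable $S\subseteq I$. If
$u_1,u_2,\dots$ are distinct generators outside $S$, then
\begin{equation}\label{powers}
 \Bigl\|\frac1n\sum_{i=1}^nu_iyu_i^*-\omega(y)1\Bigr\|\to0.
\end{equation}
This is Powers' averaging argument \cite{Pow}. We may assume $\omega(y)=0$. Write
$\M=\M_S*L(\bbF_{I\setminus S})$, and let $F$ be the projection onto the reduced words
beginning with a letter from $\M_S$. Then $y=yF+Fy(1-F)$, and the projections $u_iFu_i^*$
are mutually orthogonal. So the norm in \eqref{powers} is at most $2\|y\|/\sqrt n$.

If $\Phi$ is a pseudo-expectation, $y\ge0$ and $\Phi(y)=0$, then \eqref{powers} gives
$\omega(y)=0$. So $\Phi$ is faithful. If $\Phi_1\ne\Phi_2$ are pseudo-expectations, then
Lemma \ref{cone} gives $y\in\M_{sa}$ and a nonzero projection $p\in\D$ with
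$\Phi_1(y)-\Phi_2(y)\ge p$. Averaging $y$ and $p$ simultaneously yields $0\ge\omega(p)$,
which is impossible.

Finally, suppose that $E$ is a conditional expectation onto $\D$. Averaging $y$ and $E(y)$
shows that $\omega\circ E=\omega$. So $E(y)\omega^{1/2}$ is the orthogonal projection of
$y\omega^{1/2}$ onto $\overline{\D\omega^{1/2}}$. By freeness, $E(e_{12})$ is then a diagonal
matrix. Hence $E(e_{12})=e_{11}E(e_{12})e_{22}=0$, contradicting $\omega(e_{12})\ne0$.
\end{proof}

\section{Applications}

\subsection{Criteria without Cores}

\begin{corollary}\label{cases}
Let $(\M,\D)$ be a $W^*$-inclusion with $\D_*$ separable. In each of the following cases,
the pseudo-expectation is unique if and only if \Irr\ holds together with the stated
condition.
\begin{enumerate}
\item $\D$ abelian: there are projections $p_t\in\D$, abelian in $\M$, with $\sum_tp_t=1$.
\item $\M$ semifinite: there are projections $p_t\in\D$ with $\sum_tp_t=1$, and conditional
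expectations $p_t\M p_t\to p_t\D p_t$ of finite index.
\item $\D$ a $III_1$ factor: there is a conditional expectation $\M\to\D$ of finite index.
\end{enumerate}
\end{corollary}

In particular, a $III_1$ factor with separable predual is $C^*$-irreducible in a von Neumann
algebra exactly when it is irreducible of finite index.

\begin{proof}
Given \Irr, the conditions in (i) and (iii) are instances of the condition in (ii). Assume
that condition, with expectations $E_t$ and constants $C_t$, and let $\psi\ge0$ be singular
and normal on $\D$. On $(p_t\M p_t)_+$ it is dominated by $C_t\psi\circ E_t$. A conditional
expectation of finite index between von Neumann algebras is automatically normal \cite{FK},
so $\psi(p_t)=0$ for all $t$. Hence $\psi=0$. So \NE\ holds, and Theorem \ref{main} gives
uniqueness.

Conversely, assume uniqueness, so that \Irr\ and \NE\ hold and $E$ exists.

(i) Apply Lemma \ref{abelian} to corners, and take a maximal orthogonal family.

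(ii) By Tomiyama's theorem $\D$ is semifinite. So every corner has a smaller corner in which
$\D$ carries a faithful normal tracial state $\phi$. There the density $k$ of $\phi\circ E$
with respect to a faithful normal semifinite trace $\tau$ on $\M$ commutes with $\D$. By
\Irr, $k$ is affiliated with $Z(\D)$. Cutting by a spectral projection of $k$ and
normalizing, we may assume that $\tau$ is an $E$-invariant tracial state. If no nonzero
projection of $\D$ had finite index, the functionals $\tau(b\,\cdot\,)$ from Lemma
\ref{tracial}(i) would contradict Lemma \ref{compact}. Again take a maximal orthogonal family.

(iii) Suppose that the index is infinite. By \eqref{index}, there are nonzero projections
$e_n$ with $\|E(e_n)\|\to0$. Choose normal states $\psi_n$ supported in $e_n$. By Lemma
\ref{homog} with $\F=\bbC$, after conjugating by unitaries of $\D$ we may assume that
$\psi_n|_\D$ converges in norm to a faithful normal state $\phi$. This contradicts Lemma
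\ref{compact} for $\omega=\phi\circ E$.
\end{proof}

\subsection{Norming}

For $X\in M_d(\M)$, let $\nu(X)$ be the supremum of $\|RXC\|$ over contractive rows $R$ and
contractive columns $C$ with entries in $\D$. Following Pop, Sinclair and Smith \cite{PSS},
$\D$ \emph{norms} $\M$ if $\nu(X)=\|X\|$ for all $d$ and $X$. Pitts and Zarikian showed that a
faithful unique pseudo-expectation does not imply this in general \cite[Ex.~6.9]{PZ}. Their
question Q10 asks whether it does when $\M_*$ is separable, and they proved this for abelian
$\D$.

\begin{theorem}\label{norming}
If $(\M,\D)$ is a $W^*$-inclusion with $\D_*$ separable and a unique pseudo-expectation, then
$\D$ norms $\M$.
\end{theorem}

\begin{proof}
We use an observation from \cite{PSS}. If $\M$ acts on $\K$, and all entries of
$\eta,\eta'\in\K^d$ lie in one cyclic subspace $\overline{\D\Omega}$, then
\begin{equation}\label{cyclic}
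 |\ip{X\eta}{\eta'}|\le\nu(X)\|\eta\|\|\eta'\|.
\end{equation}
To see this, approximate $\eta$ by $A\Omega$ with $A$ a column over $\D$. Write $A=C|A|$ with
$C$ a contractive column, and note that $\||A|\Omega\|=\|A\Omega\|$. Do the same for $\eta'$.

By Theorem \ref{main}, \Irr\ and \NE\ hold and $E$ exists. In particular
$Z(\M)\subseteq\D$. Since these properties pass to direct summands, it suffices to find one
nonzero projection $c\in Z(\M)$ such that $\D c$ norms $\M c$. If $\D$ is properly infinite,
take $c=1$ and use a row of isometries with orthogonal ranges and its adjoint. Two cases
remain.

Suppose that $\D$ has a nonzero abelian projection. By Lemma \ref{abelian}, $z\M z$ is abelian
for some nonzero projection $z\in\D$. Let $c$ be its central support in $\M$, so that $\M c$
acts faithfully on $\K=L^2(\M)z$. The commutant of $\M c$ on $\K$ is the right action of
$z\M z$. It is abelian, so it equals $Z(\M)c\subseteq\D c$. Hence $(\D c)'\subseteq\M c$, and
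\Irr\ gives $(\D c)'=Z(\D)c$. This algebra has a separating vector, which is cyclic for
$\D c$. So \eqref{cyclic} applies to all vectors.

Suppose instead that $\D$ has no type $I$ summand, and that its type $II_1$ summand $\D z$ is
nonzero. Define $c$ and $\K$ from $z$ as before, so that $\K=L^2(z\M z)\oplus(1-z)\K$. Apply
Lemma \ref{dim}(ii) to $(z\M z,\D z)$ with a tracial state. It shows that $L^2(z\M z)$ is the
closure of a directed union of $\D z$-bimodules $\H=z'\H_\omega(-\infty,\delta]$, with
$z'\in Z(\D)z$, each having bounded center-valued left dimension.

Fix one such $\H$, with dimension at most $n$, and let $\eta,\eta'\in(\H\oplus(1-z)\K)^d$.
Split $z$ into equivalent projections $p_1,\dots,p_n\in\D$. Each left module $\H p_k$ has
dimension at most $1$, so it is cyclic. Since $\D(1-z)$ is properly infinite or zero, any finite
subset of $(1-z)\K$ lies in a cyclic subspace. As $z$ is central in $\D$, the entries of
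$\eta p_k$ and $\eta'p_k$ therefore lie in a single cyclic subspace. The right action of $p_k$
commutes with $X$, so \eqref{cyclic} gives
\[
 |\ip{X\eta}{\eta'}|\le\sum_k|\ip{X\eta p_k}{\eta'p_k}|
 \le\nu(X)\sum_k\|\eta p_k\|\|\eta'p_k\|\le\nu(X)\|\eta\|\|\eta'\|.
\]
By density, $\|X\|\le\nu(X)$ for all $X\in M_d(\M c)$.
\end{proof}

\section{Conclusion}

Two questions are not settled by the arguments above.
\begin{itemize}
\item[(A)] Is every inclusion satisfying the conditions of Theorem \ref{main} aperiodic in the
sense of \cite{KM}?
\item[(B)] Without any separability assumption, must a unique pseudo-expectation for a
$W^*$-inclusion be faithful?
\end{itemize}

\end{document}
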